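# Exact Fidelity Saturation Level for Initial Eigenstates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the mean long-time fidelity of an eigenstate of a random unitary map $U$ that is evolved with the perturbed map $WU$. For the circular unitary ensemble ($\beta=2$) we obtain an exact formula, valid in every dimension $N$ and for every perturbation $W$. For this ensemble and the orthogonal one ($\beta=1$) we prove that the saturation level approaches $(4-\beta)N^{-1}\coth(\Gamma/2)$, where $e^{-\Gamma}=|\mathrm{tr}\,W/N|^2$, uniformly in $W$ as the number of mixed levels grows. The fitted constants 3.6 and 5.4 of the known quadratic law therefore have the exact values 4 and 6. For both ensembles we also derive the crossover function that replaces this law when only a few levels are mixed.

Since Peres [1] proposed it as a test of quantum chaos, the decay of fidelity under a perturbed evolution has become well understood [2]. Less is known about the level at which the decay stops. For a random initial state this level is of order $1/N$. For an eigenstate it depends on the perturbation and can be much higher.

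Let $U$ be a unitary map with eigenvectors $v_m$, let $W$ be a fixed unitary perturbation, and let $v'_l$ be the eigenvectors of $WU$. The fidelity of $v_m$ after $t$ steps is $|\langle v_m|U^{-t}(WU)^t|v_m\rangle|^2$. Averaging over time, over $m$ and over $U$ gives the inverse participation ratio

$$\bar F_\infty=\frac1N\,\mathbb E\sum_{l,m}|\langle v_l'|v_m\rangle|^4 .\tag{1}$$

We draw $U$ from the circular unitary ensemble (CUE) or the circular orthogonal ensemble (COE), and put $\theta=\beta/2$. For the COE we take $W$ symmetric, so that time reversal is preserved. The strength of the perturbation is measured by

$$r=|\mathrm{tr}\,W|/N,\qquad \epsilon=1-r^2=1-e^{-\Gamma},\qquad g=N\epsilon .\tag{2}$$

For $W=e^{-i\delta V}$ with small $\delta$, the rate $\Gamma$ is the golden rule rate, $\delta^2$ times the variance of the eigenvalues of $V$. Thus $g$ measures the number of levels that are mixed.

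Prosen and Žnidarič [3] found the limits $1$ and $(4-\beta)/N$ for very weak and very strong perturbations. Between them, Weinstein, Emerson, Lloyd and Cory [4] argued that $\bar F_\infty\propto1/(N\Gamma)$ by treating the local density of states as a rectangle. They fitted the constants 3.6 (CUE) and 5.4 (COE). The values 4 and 6 are what one expects if the overlaps are Gaussian with a Lorentzian variance, periodized for maps [5]. Gaussian overlaps have been established for Hermitian matrices under a random perturbation that mixes a power of $N$ levels [6]. For deterministic deformations of Wigner matrices, Cipolloni, Erdős, Henheik and Kolupaiev [7] proved upper bounds on the overlaps that are sharp up to arbitrarily small powers of $N$.

At the scale of the level spacing, exact results exist for level correlations and for quantities quadratic in the overlaps [8,9]. The fourth moment is known exactly for a different model, a single doorway state coupled to a background [10]. To our knowledge, (1) has not been evaluated at finite $N$ or at finite $g$.

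Here we prove three results. To state them, recall that a signature is a nonincreasing sequence of integers. Let $\phi_\lambda(W)$ be the Schur function ($\beta=2$) or zonal function ($\beta=1$) of the eigenvalues of $W$ with signature $\lambda$, normalized by $\phi_\lambda(1)=1$. A *double hook* is a signature

$$(u+1,\,1^{a-1},\,0,\dots,0,\,(-1)^{a'-1},\,-u'-1).$$

Its two hooks have sizes $n=u+a$ and $n'=u'+a'$. An empty hook has $u=a=0$.

The first result solves the CUE problem. *For every $N\ge2$ and every unitary $W$,*

$$\bar F_\infty=\frac2{N+1}+\sum_\lambda w_\lambda\,\phi_\lambda(W),\tag{3}$$

*where $\lambda$ runs over the double hooks of length $N$ with $n=n'\geq1$. With $k=(N+1-a-a')/2$, $p=k+n$ and $c=(a'-a)/2$, the weights are*

$$w_\lambda=\frac{2k^2}{N(p^2-k^2)^2(p^2-\frac14)}\left[3p^2-6c^2+\frac{N^2-1}2+\frac{3\,[4c^2-(N+1)^2]\,[4c^2-(N-1)^2]}{16(p^2-1)}\right].\tag{4}$$

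The second result covers the golden rule regime and all stronger perturbations. *There is an absolute constant $g_0$ such that, for both ensembles and uniformly in $N$ and $W$ with $g\ge g_0$,*

$$\bar F_\infty=\frac{4-\beta}{N}\,\frac{1+r^2}{1-r^2}\,\bigl[1+O(g^{-1/3})\bigr].\tag{5}$$

The third result describes weaker perturbations. *Let $W=e^{-iA}$ with $A$ Hermitian and traceless, and real for the COE. If $\|A\|\to0$ and $\mathrm{tr}A^2\to g\in(0,\infty)$ as $N\to\infty$, then $\bar F_\infty\to\mathcal F_\beta(g)$.* For the CUE,

$$\mathcal F_2(g)=4\int\frac{k^2\,e^{-g(p^2-k^2)}}{(p^2-k^2)^2}\left[3+\frac{1-12c^2}{2p^2}+\frac{3(1-4c^2)^2}{16p^4}\right]dp\,dk\,dc,\tag{6}$$

over $0<k<\frac12-|c|$ and $p>\frac12+|c|$.

For the COE, let $H$ be a real symmetric $2\times2$ matrix with independent centered Gaussian entries, of variance 2 on the diagonal and 1 off it. Put $B=g/2-i\omega+i\sqrt g\,H$ and $h(\tau)=e^{i\omega\tau-g\tau(1-\tau)/2}\det(1-g\tau B^{-1})$. Then

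$$\mathcal F_1(g)=\int_{\mathbb R}\frac{d\omega}{2\pi}\,\mathbb E\left[\frac{|B_{12}|^4\,|\det B|}{|B_{11}|^3(|B_{11}|^2+|B_{12}|^2)}\int \kappa\;\frac{h(s)}{\sqrt{h(-2x)}}\;\overline{\left(\frac{h(s')}{\sqrt{h(-2x')}}\right)}\right].\tag{7}$$

The roots are continued from $h(0)=1$. The inner integral is over $x,x',s,s'>0$ with $s+s'<1$, and

$$\kappa=\frac{(1-s-s')^4(1+2x+2x')}{\pi(1+2x-s')^2(1+2x'-s)^2}\;\frac{s(1-s)}{(2x+s)^2\sqrt{x(1+2x)}}\;\frac{s'(1-s')}{(2x'+s')^2\sqrt{x'(1+2x')}}.\tag{8}$$

All the derivations begin by singling out one eigenvector. Below, $C$ denotes a constant, and $O$ is a Haar unitary matrix for the CUE and a Haar orthogonal matrix for the COE. For a matrix of size $M$ define

$$D(U)=|\det(1-U)|^\beta/Z_M,\qquad Z_M=\binom{\theta(M+1)}{\theta},$$

so that $\mathbb ED=1$. The joint density of the eigenphases shows that $U$, with a uniformly chosen eigenvector $v$, can be written

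$$U=e^{i\vartheta}\,O(1\oplus U_1)O^{-1},\qquad v=Oe_1 .\tag{9}$$

Here $\vartheta$, $O$ and $U_1$ are independent, $\vartheta$ is uniform, and $U_1$ follows the ensemble of one dimension less, weighted by $D(U_1)$.

We first derive (3). Let $P(U)=\sum_m(|v_m\rangle\langle v_m|)^{\otimes2}$, acting on $\mathrm{Sym}^2\mathbb C^N$, so that $N\bar F_\infty=\mathbb E\,\mathrm{tr}\,P(U)P(WU)$. Let $\pi_\lambda$ be the irreducible representation of $U(N)$ on $V_\lambda$, with character $\chi_\lambda$.

The Fourier coefficient $T_\lambda=\mathbb E[\pi_\lambda(U)\otimes P(U)]$ commutes with the group. By Pieri's rule, $V_\lambda\otimes\mathrm{Sym}^2\mathbb C^N$ contains once each $V_\nu$ obtained by adding two boxes to $\lambda$ in different columns. So $T_\lambda$ is a scalar on $V_\nu$. Call its trace there $t_\nu$. Parseval's identity gives the absolutely convergent series

$$\bar F_\infty=\sum_\lambda w_\lambda\phi_\lambda(W),\qquad Nw_\lambda=\sum_\nu|t_\nu|^2\,\frac{\dim\lambda}{\dim\nu}.\tag{10}$$

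For the trivial representation, $T_0=2/(N+1)$ and $w_0=2/(N+1)$.

To find $t_\nu$ we insert (9). The average over $\vartheta$ forces $\sum_i\lambda_i=0$. Pieri's rule also gives

$$|\det(1-U_1)|^2=\sum_{b+b'\le N-1}(-1)^{b+b'}(N-b-b')\,\chi_\mu(U_1),\qquad \mu=(1^b,0,\dots,0,(-1)^{b'}).\tag{11}$$

Since $Z_{N-1}=N$, we obtain

$$t_\nu=\sum_\mu(-1)^{b+b'}(N-b-b')\,\rho(\nu|\mu),$$

summed over the $\mu$ in (11) that interlace $\lambda$. Here $\rho(\nu|\mu)$ is the squared norm of the $V_\nu$ component of $\psi\otimes e_1\otimes e_1$, for a unit vector $\psi\in V_\lambda$ of $U(N-1)$ type $\mu$. Interlacing is possible only if $\lambda$ is a double hook.

Put $l_i=\lambda_i+N-i$ and $m_i=\mu_i+N-1-i$, and let $L(z)=\prod(z-l_i)$ and $L_\mu(z)=\prod(z-m_i)$. By the formula for the fundamental Wigner coefficients [11], the component of $\psi\otimes e_1$ with one box added to row $i$ has squared norm $L_\mu(l_i)/L'(l_i)$. We apply this twice and sum over the possible orders. Define

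$$G(z,z')=\sum_\mu(-1)^{b+b'}(N-b-b')L_\mu(z)L_\mu(z').$$

For boxes in two different rows, with $d=l_i-l_j$, and for two boxes in row $i$, we find respectively

$$t_\nu=\frac{2d^2}{d^2-1}\,\frac{G(l_i,l_j)}{L'(l_i)L'(l_j)},\qquad t_\nu=\frac{G(l_i,l_i+1)}{L'(l_i)L(l_i+1)} .$$

By Weyl's dimension formula, the corresponding terms of $Nw_\lambda$ are

$$\frac{4d^2}{d^2-1}\operatorname*{Res}_{z=l_i}\operatorname*{Res}_{z'=l_j}\Omega(z,z')\qquad\text{and}\qquad 2\operatorname*{Res}_{z=l_i}\Omega(z,l_i+1),\tag{12}$$

where $\Omega=G^2/[L(z)L(z+1)L(z')L(z'+1)]$.

Almost all factors of $\Omega$ cancel. Shift all the $l_i$ and $m_i$ by $-(N-1)/2-c$. The $l_i$ then consist of $\pm p$ and a run of $N$ consecutive points from which $\pm k$ are removed. The $m_i$ fill the same run, extended downward by one point, except for holes $h_1\in\{k-1,k\}$ and $h_2\in\{-k-1,-k\}$. Moreover, $N-b-b'=h_1-h_2$.

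Let $Q$ be the monic polynomial whose roots are the extended run, and set

$$\gamma_q(z)=(z-q)(z-q+1),\qquad \sigma(z)=(z+c+\tfrac12)^2-N^2/4 .$$

The $2\times2$ Cauchy determinant sums the four terms of $G$:

$$G=\pm\frac{Q(z)Q(z')}{z-z'}\left[\frac1{\gamma_k(z)\gamma_{-k}(z')}-\frac1{\gamma_{-k}(z)\gamma_k(z')}\right].$$

Also $L(z)L(z+1)=Q^2\gamma_p\gamma_{-p}/(\sigma\gamma_k\gamma_{-k})$. Therefore

$$\Omega=\frac{16k^2\,[(z+\frac12)(z'+\frac12)-k^2+\frac14]^2\,\sigma(z)\sigma(z')}{\prod_{q=\pm p,\pm k}\gamma_q(z)\gamma_q(z')} .\tag{13}$$

Only the rows at $\pm p$ and $\pm k-1$ can contribute to (12).

Suppose first that $n\ge3$ and $k>\frac12$. Then $G(\pm k-1,\pm k)=0$, so two boxes in one row contribute only at $\pm p$. Taking the residues gives

$$Nw_\lambda=\frac{k^2J}{(p^2-k^2)^2},\qquad J=J_1+J_2+\sum_{\pm,\pm}J_3(\pm p,\pm k)+\sum_\pm J_4(\pm p),$$

where, with $q_\pm=(p\pm k)^2-1$,

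$$\begin{aligned}
J_1&=\frac{64(p^2+k^2-\frac12)^2\sigma(p)\sigma(-p)}{(4p^2-1)^2q_+q_-},&
J_2&=\frac{16\,\sigma(k-1)\sigma(-k-1)}{q_+q_-},\\
J_3(p,k)&=-\frac{4(2k-1)(p-k)\sigma(p)\sigma(k-1)}{kp(2p+1)(p-k+2)[(p+k)^2-1]},&
J_4(p)&=\frac{4(p^2-k^2)\sigma(p)\sigma(p+1)}{p(p+1)(2p+1)^2[(p+2)^2-k^2]} .
\end{aligned}\tag{14}$$

Any listed term that does not correspond to an allowed $\nu$ vanishes through a zero of $\sigma$.

Now fix $p$ and an arbitrary monic quadratic $\sigma$, and regard $J$ as a rational function of $k$. It is even in $k$ and in $p$, so the simple poles at $k=0$ cancel. By the same symmetries, only two other points need checking.

At $k=p+2$, the singular parts of $J_3(p,k)$ and $J_4(p)$ are opposite:

$$\pm\frac{8\sigma(p)\sigma(p+1)}{p(p+2)(2p+1)^2(p+2-k)} .$$

At $k=1-p$, the pair $q_+J_1,\ q_+J_3(p,k)$ and the pair $q_+J_2,\ q_+J_3(-p,-k)$ take the values

$$\pm\frac{4(2p-1)^2\sigma(p)\sigma(-p)}{p(p-1)(2p+1)^2}\qquad\text{and}\qquad\pm\frac{4\sigma(-p)\sigma(p-2)}{p(p-1)} .$$

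So $J$ has no poles and equals its limit as $k\to\infty$:

$$J=16+\frac{64\sigma(p)\sigma(-p)}{(4p^2-1)^2}+\sum_{q=\pm p}\left[\frac{4\sigma(q)\sigma(q+1)}{q(q+1)(2q+1)^2}-\frac{16\sigma(q)}{q(2q+1)}\right].\tag{15}$$

Inserting $\sigma$ gives (4).

The excluded cases give the same answer. If $k=\frac12$, there is no row at $k-1$. The terms $J_3(\pm p,\frac12)$ vanish, and by (13) two boxes in the row at $-k-1$ contribute exactly $J_2$.

If $n\le2$, some denominators in (14) vanish. The lower root of $\sigma$ is then $-k-1$ when $a'=1$, and $-p$ when $a'=2$. Vary $p$ slightly while keeping the root attached to that point. The terms containing that point are then zero, and the common factor cancels from (13). Each other term tends to its value in (12) if $\nu$ is allowed, and to zero otherwise. Since (15) is continuous, (3) is proved in all cases.

As a check, for $N=2$ the weights are $(p^2-1)^{-1}-(p^2-\frac14)^{-1}$ with $p=\frac32,\frac52,\dots$. They sum to $\frac13$, as $W=1$ requires.

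To treat both ensembles, we next derive an exact identity of Kac–Rice type. Such formulas have been used for eigenvectors of non-Hermitian matrices [12]. For a unitary $Y$, split into blocks of sizes 1 and $N-1$, we use the standard reduction [13]

$$\hat Y=Y_{\perp\perp}+\frac{Y_{\perp1}Y_{1\perp}}{1-Y_{11}} .$$

Assume $N\ge3$ and $W$ not scalar. Take $\varphi$ uniform and $O,O'$ Haar of sizes $N,N-1$, all independent, and set

$$Y=e^{i\varphi}O^{-1}WO,\quad Y'=O'^{-1}\hat YO',\quad Y''=\widehat{Y'},\quad \alpha=Y_{11},\quad\alpha'=Y'_{11}.$$

Let $R$ be a square root of $\hat Y$, on any branch, and let $X=|Y_{1\perp}R^{-1}O'e_1|^2/|1-\alpha|^2$. The identity is

$$\bar F_\infty=(N-1)\frac{Z_{N-2}}{Z_{N-1}}\;\mathbb E\left[\frac{X^2}{1+X}\,|1-\alpha'|^\beta\,\Phi(Y'')\right],\qquad \Phi(Y)=\mathbb E_U[D(U)D(YU)].\tag{16}$$

To prove it, take a unit vector $\psi\in\mathbb C^{N-1}$ and put $\psi_0=Y_{1\perp}\psi/(1-\alpha)$. Then

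$$Y(\psi_0,\psi)=(\psi_0,\hat Y\psi).\tag{17}$$

Hence $\hat Y$ is unitary, and the fixed vectors of $Y(1\oplus U_1)$ are the multiples of $(\psi_0,\hat Y\psi)$ with $U_1\hat Y\psi=\psi$. After normalization, such a vector has squared overlap $X/(1+X)$ with $e_1$, where $X=|\psi_0|^2$.

Differentiate (17) in $\varphi$ at fixed $\psi$, and take the inner product with its right side. This gives $-i\langle\hat Y\psi|\partial_\varphi\hat Y\psi\rangle=1+X$. So the eigenphases $\vartheta_j$ of $U_1\hat Y$ move with velocities $1+X_j$. By (9),

$$\bar F_\infty=\mathbb E\left[D(U_1)\int_0^{2\pi}d\varphi\sum_j\delta(\vartheta_j)\frac{X_j^2}{1+X_j}\right],$$

where $U_1$ now has the unweighted law. The delta function may be treated as a limit of narrow windows, because shifting its argument only rotates the phase of $U_1$ inside the continuous function $D$.

At fixed $Y$, the matrix $S=RU_1R$ belongs to the same ensemble as $U_1$, and $U_1\hat Y=R^{-1}SR$. Apply (9) to $S$ at eigenphase zero. This gives $S=O'(1\oplus U_2)O'^{-1}$ and $\psi=R^{-1}O'e_1$, with weight $(N-1)D(U_2)/2\pi$. A Schur complement gives

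$$|\det(1-U_1)|=|1-\alpha'|\,|\det(Y''-U_2)|,$$

and averaging over $U_2$ proves (16).

We will also need the law of $X$. Unitarity of $Y$ gives

$$\hat Y\,Y_{1\perp}^\dagger=\frac{1-\bar\alpha}{1-\alpha}\,Y_{\perp1}.\tag{18}$$

For the COE, $Y$ and $R$ are symmetric, so (18) says that $RY_{1\perp}^\dagger$ is real up to a phase. In both ensembles, therefore,

$$X=\frac{1-|\alpha|^2}{|1-\alpha|^2}\,\xi,\qquad \mathbb E\,\xi^2=\frac{4-\beta}{N^2}\,[1+O(1/N)],\tag{19}$$

where $\xi$ has the beta distribution with parameters $\theta$ and $\theta(N-2)$.

It remains to understand $\Phi$. Until (27), $Y$ is any unitary matrix of size $M$, symmetric for the COE. We write $y=\mathrm{tr}\,Y/M$, $\epsilon=1-|y|^2$ and $g=M\epsilon$.

The $\phi_\mu$ are the spherical functions of the ensemble [14]. They satisfy $\mathbb E[\overline{\phi_\nu(U)}\phi_\mu(YU)]=\delta_{\mu\nu}\phi_\mu(Y)/d_\mu$, with $d_\mu=(\dim\mu)^2$ for the CUE and $d_\mu=\dim2\mu$ for the COE. In terms of Pochhammer symbols, Kadell's integral [15] reads

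$$\mathbb E[D(U)\phi_\mu(U)]=\prod_{i=1}^M\frac{(-\theta i)_{\mu_i}}{(1+\theta(M+1-i))_{\mu_i}} .$$

Negative parts are covered by absorbing a power of $\det U$ into the two exponents of that integral. The product vanishes unless $\mu$ is a double hook. Squaring it and multiplying by $d_\mu$ gives

$$\Phi(Y)=\sum_\mu\kappa_{u,a}\,\kappa_{u',a'}\,\varrho_\mu\,\phi_\mu(Y),\tag{20}$$

where an empty hook has $\kappa_{0,0}=1$. For the CUE, $\kappa_{u,a}=\delta_{u0}$ and $\varrho_\mu=[1-(a+a')/(M+1)]^2$. For the COE, the hook and Weyl dimension formulas give

$$\kappa_{u,a}=\frac{a\,b_u}{(2u+a)(2u+a+1)},\qquad b_u=4^{-u}\binom{2u}u,$$

$$\varrho_\mu=\prod_{(i,j)}\frac{(M+2j-i-1)(M+2j-i)}{(M+2j-i+1)^2}\prod_{i\le a,\,j\le a'}\left[1-\frac{4\mu_i\mu'_j}{(M+1-i-j+2\mu_i)(M+1-i-j+2\mu'_j)}\right].\tag{21}$$

The first product runs over the boxes of both hooks, in row $i$ and column $j$, and $\mu_j'=-\mu_{M+1-j}$.

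In both ensembles,

$$\sum_{u+a=n}\kappa_{u,a}=\frac{(\theta)_n}{n!},\qquad \sum_u\kappa_{u,a}\le Ca^{\theta-1},\qquad 1-C\,\frac{n+n'}M\le\varrho_\mu\le\Bigl(1-\frac{\max(a,a')}{M+2}\Bigr)^2 .\tag{22}$$

For the COE the first sum telescopes, since $\kappa_{u,n-u}$ is the increment of $2ub_u/(n+u)$ from $u$ to $u+1$. The upper bound on $\varrho_\mu$ comes from the boxes with $j=1$.

We estimate $\phi_\mu$ through its representation by minors [14]. Let $\Delta_j$ and $\tilde\Delta_j$ be the leading and trailing principal minors of size $j$ of $O^{-1}YO$. Then $\phi_\mu=\mathbb E\prod_j\Delta_j^{\mu_j-\mu_{j+1}}$, with $\mu_{M+1}=0$. Jacobi's identity for complementary minors turns this into

$$\phi_\mu(Y)=\mathbb E\left[\Delta_1^u\Delta_a\,\overline{\tilde\Delta_1^{u'}\tilde\Delta_{a'}}\right],\tag{23}$$

in which every factor has modulus at most one.

For small hooks, write $\Delta_j=\det(y+K)$. Each entry of the $j\times j$ block $K$ has mean square at most $2\epsilon/M$. So $\eta=|\mathrm{tr}K|+\|K\|_{HS}$ has mean at most $Cj\sqrt{\epsilon/M}$. Since

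$$|\det(1+tK)|\le\exp\bigl(|t||\mathrm{tr}K|+|t|^2\|K\|_{HS}^2/2\bigr),$$

Cauchy's estimate bounds the coefficient of $t^i$ by $e\eta^i$. Together with $|\Delta_j-y^j|\le2$, this gives $|\Delta_j-y^j|\le C\eta$. Hence

$$|\phi_\mu(Y)-y^n\bar y^{n'}|\le C(n+n')\,\epsilon\,g^{-1/2}.\tag{24}$$

For large hooks we need decay. Let $y_i$ be the eigenvalues of $Y$, so that $\Delta_1=\sum\xi_iy_i$ with Dirichlet weights $\xi_i$ of parameter $\theta$. The numbers $\pi_{ij}=|y_i-y_j|^2/(2M^2\epsilon)$ sum to one. With $\pi_i=\sum_j\pi_{ij}$, the inequality of arithmetic and geometric means gives

$$1-|\Delta_1|^2=\epsilon\sum_{i,j}\pi_{ij}(M\xi_i)(M\xi_j)\ge\epsilon\prod_i(M\xi_i)^{2\pi_i}.$$

Dirichlet's integral then yields

$$\mathbb E(1-|\Delta_1|^2)^{-q}\le C_q\,\epsilon^{-q}\qquad\text{if }\max_i\pi_i\le\theta/(4q).\tag{25}$$

Since $\pi_i\le\max_j|y_i-y_j|^2/(2g)$, the condition holds when $g$ is large. It also holds when the spectrum of $Y$ shrinks to a point at fixed $g$.

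Let $\Sigma_j$ be the squared Hilbert–Schmidt norm of the block below the leading $j\times j$ block of $O^{-1}YO$. Unitarity gives $|\Delta_j|^2\le e^{-\Sigma_j}$. For $j\le M/2$, the first column contributes to $\Sigma_j$ a fraction of $1-|\Delta_1|^2$. Given $Oe_1$, this fraction is a beta variable with parameters $\theta(M-j)$ and $\theta(j-1)$, or for the COE a convex combination of two such variables. Its negative moments are bounded for large $M$.

Convexity over the $j$ columns and (25) now give $\mathbb E\,\Sigma_j^{-8}\le C(j\epsilon)^{-8}$. For $j>M/2$ we use the complementary minor. Inserting these bounds in (23) and using convexity once more, we obtain for large $g$

$$|\phi_\mu(Y)|\le C\bigl[1+\epsilon\bigl(u+u'+\min(a,M-a)+\min(a',M-a')\bigr)\bigr]^{-8}.\tag{26}$$

We now compare (20) with the series

$$\sum_{n,n'}\frac{(\theta)_n(\theta)_{n'}}{n!\,n'!}\,y^n\bar y^{n'}=|1-y|^{-\beta},$$

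whose coefficients with $n+n'=m$ add up to $(m+1)^{\beta-1}$. By (22) and (24), the terms with $m\le g^{1/18}/\epsilon$ differ in total by at most $C\epsilon^{-\beta}g^{(\beta+1)/18-1/2}$.

By (26), the remaining terms with $a,a'\le M/2$ contribute at most $C\epsilon^{-\beta}g^{(\beta-8)/18}$. So does the tail of the comparison series. The terms with $a=M-j>M/2$ contribute at most

$$CM^{\theta-3}\sum_{j,n'}(j+2)^2(n'+1)^{\theta-1}[1+\epsilon(j+n')]^{-8}\le C\epsilon^{-\beta}g^{\theta-3},$$

and likewise those with $a'>M/2$. Altogether,

$$\Phi(Y)=|1-y|^{-\beta}+O(\epsilon^{-\beta}g^{-1/3}).\tag{27}$$

We can now prove (5). Return to (16), choose the phase of $W$ so that $\mathrm{tr}\,W\ge0$, and fix $y=re^{i\varphi}$. Since $Y-(1\oplus\hat Y)$ has rank one, the normalized traces of $Y'$ and $Y''$ are $y+O(\epsilon/g)$. Also $|1-y|\ge\epsilon/2$. So (27) holds for $\Phi(Y'')$ with this $y$ and with the $\epsilon$ and $g$ of (2).

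The entries $\alpha$ and $\alpha'$ are quadratic forms in uniform unit vectors, so their higher central moments are controlled by the variance. They equal $y+O(\epsilon g^{-1/2})$ in every fixed $L^q$ norm. With (19) and (25) this gives, in the same sense,

$$X=\frac{\epsilon\,\xi}{|1-y|^2}\,[1+O(g^{-1/2})]=O(1/g),\qquad |1-\alpha'|=|1-y|\,[1+O(g^{-1/2})].$$

Since $Z_{N-2}/Z_{N-1}=1+O(1/N)$, Hölder's inequality reduces (16) to

$$\bar F_\infty=\frac{4-\beta}N\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\frac{\epsilon^2}{|1-y|^4}\left[1+O\Bigl(g^{-1/3}\,\frac{|1-y|^2}{\epsilon^2}\Bigr)\right].$$

The main term integrates to $(1+r^2)/\epsilon$ and the error to $O(g^{-1/3}/\epsilon)$. This proves (5).

For the crossover we need $\phi_\mu$ for hooks whose size is of order $M$. Suppose that $|M-\mathrm{tr}\,Y|$ stays bounded and that $(u,a,u',a')/M\to(x,s,x',s')$. With $h_Y(\tau)=\det[1+\tau(Y-1)]$, we claim that

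$$\phi_\mu(Y)=\frac{h_Y(s)}{h_Y(-x/\theta)^\theta}\;\overline{\left(\frac{h_Y(s')}{h_Y(-x'/\theta)^\theta}\right)}+o(1).\tag{28}$$

When $Y-1$ has fixed rank, this is a case of the theorem of Okounkov and Olshanski [16].

In general, the eigenphases $\zeta_i$ of $Y$ have bounded $\sum\zeta_i$ and $\sum\zeta_i^2$. The adjugate of a contraction is a contraction, so $\Delta_a$ is a Lipschitz function of $O$ with constant $2\|Y-1\|_{HS}$. By the Poincaré inequality on the compact group [17], its variance is $O(1/M)$.

The mean of $\Delta_a$ is the average of $\prod_{i\in I}y_i$ over sets $I$ of size $a$, while $h_Y(s)$ is the same average with a binomial size. Couple the two sets so that one contains the other. Their difference is a uniform set of size $o(M)$, on which the sum of the $\zeta_i$ tends to zero in mean square. Thus $\Delta_a$ and $\tilde\Delta_{a'}$ may be replaced in (23) by $h_Y(s)$ and $h_Y(s')$.

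Finally, generate the first and last columns of $O$ from independent standard Gaussian vectors $f$ and $f'$. Then $\Delta_1^u-\exp[x\langle f|Y-1|f\rangle]\to0$ in probability, and similarly for $\tilde\Delta_1^{u'}$ with $f'$. The two Gaussian integrals give the denominators in (28).

For the CUE we apply (28) to (3), with $h_W(\tau)\to e^{-g\tau(1-\tau)/2}$. After rescaling $p,k,c$ by $N$, we have $s,s'=\frac12-k\mp c$ and $x,x'=p-\frac12\pm c$. Hence $\phi_\lambda(W)\to e^{-g(p^2-k^2)}$.

There are at most $\min(n,N)^2$ signatures of size $n$, and (4) gives $w_\lambda\le C\min(N^{-1}n^{-2},Nn^{-4})$. So the terms with $n<\eta N$ or $n>N/\eta$ have total weight $O(\eta)$. The rest form a Riemann sum with $2N^3$ points per unit volume, which proves (6).

For the COE we use (16) with $\varphi=\omega/N$. Let $B_N$ be $N$ times the block of $1-Y$ on the two vectors $e_1$ and $(0,O'e_1)$. The central limit theorem gives $B_N\to B$ in distribution. Jointly with it, $N(1-\alpha)\to B_{11}$ and $N(1-\alpha')\to\det B/B_{11}$.

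The matrix $1-Y''$ is the Schur complement of this block. The product of the two off-diagonal blocks, multiplied by $N$, tends to $-g$ times the $2\times2$ identity. The remaining diagonal block has vanishing norm, its trace tends to $g/2-i\omega$, and the trace of its square tends to $-g$. The determinant formula for a rank-two update therefore gives $h_{Y''}\to h$.

Since $\|Y-1\|\to0$, unitarity gives $Y_{\perp1}=-Y_{1\perp}^\dagger+o(\|Y_{1\perp}\|)$. By (18), $Y_{1\perp}^\dagger$ is an approximate eigenvector of $\hat Y$. It is also one of $R$ if we place the branch cut opposite to that eigenvalue. Hence $X\to|B_{12}/B_{11}|^2$.

In (21), the boxes of the first hook give $(1-s)^3(1+2x)^{-3/2}$ in the limit, and those of the second give the same with primes. In the second product, the factors with $i=j=1$, with $i=1<j$, and with $i,j>1$ give respectively

$$\frac{1+2x+2x'}{(1+2x)(1+2x')},\qquad\left[\frac{(1-s')(1+2x)}{1+2x-s'}\right]^2,\qquad\left[\frac{1-s-s'}{(1-s)(1-s')}\right]^4 .$$

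The factors with $j=1<i$ follow by symmetry. Thus $M^3\kappa_{u,a}\kappa_{u',a'}\varrho_\mu$ tends to (8). Moreover, $\varrho_\mu\le1$ and $M^{3/2}\kappa_{u,a}$ is dominated by $Cx^{-1/2}(x+s)^{-1}(1+x)^{-1}$, which is integrable for $s\le1$. Empty hooks contribute only $O(\sqrt M)$. So $\Phi(Y'')/N$ is bounded and converges to the inner integral of (7).

To control large $\omega$, note that (25) applies because $\|A\|\to0$. It gives $1/(B_N)_{11}=O((1+|\omega|)^{-1})$ in each $L^q$, for $|\omega|\le\pi N$. In the same sense, $(B_N)_{12}=O(1)$, $(B_N)_{22}=O(1+|\omega|)$ and, by (19), $X=O((1+|\omega|)^{-2})$. The integrand of (16) is therefore $O((1+|\omega|)^{-3})$ in $L^2$. We may pass to the limit under the expectation and the integral, which proves (7).

We now compare with the maps of Ref. [4]. The perturbation there rotates each of $n_q=\log_2N$ qubits by $\delta$ about the $z$ axis, so $r=|\cos(\delta/2)|^{n_q}$. For large $g$, Eq. (5) becomes

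$$\bar F_\infty\simeq\frac{4-\beta}N\;\frac{1+\cos^{2n_q}(\delta/2)}{1-\cos^{2n_q}(\delta/2)} .\tag{29}$$

This joins the quadratic law $2(4-\beta)/(N\Gamma)$, with $\Gamma\simeq n_q\delta^2/4$, to the plateau $(4-\beta)/N$. It has no adjustable parameter.

For CUE maps, Ref. [4] reports the constant 3.6 and an exponent between 1.8 and 1.9, and attributes the exponent to the rectangular approximation. Eq. (6) shows that finite $g$ lowers both numbers. Put $\eta=p-k$ and $\zeta=p+k-1$. Near $\eta=0$ the domain is $2|c|+|\zeta|<\eta$, which has area $\eta^2$. In these variables the integrand is $4\eta^{-2}[1-4\eta+O(\eta^2)]e^{-g\eta(1+\zeta)}$, apart from a term linear in $\zeta$ inside the bracket. The domain is symmetric in $\zeta$, so Laplace's method gives

$$\mathcal F_2(g)=\frac4g-\frac{16}{g^2}+O(g^{-3}).\tag{30}$$

At $g=40$, which is $\delta\approx0.13$ for $N=1024$, these two terms give an effective constant of 3.6 and an exponent near 1.8. This is a comparison of magnitudes and not a new fit to the data.

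For COE maps, Eq. (5) proves the observation of Ref. [4] that the saturation level is $3/2$ times the CUE level throughout the golden rule regime. The ratio tends to $3/2$ for every sequence of symmetric perturbations with $g\to\infty$.

All these statements concern ensemble means. Their application to a single deterministic map, such as the kicked top or one of its invariant subspaces, still rests on the random matrix conjecture. We also do not claim that the error exponent $1/3$ in (5) is optimal.

In conclusion, the mean saturation level of CUE eigenstates is given exactly by (3), for every dimension and perturbation. In both ensembles it depends asymptotically only on $N$ and $|\mathrm{tr}\,W|$ once many levels are mixed. When a weak, spread-out perturbation mixes only a few levels, it follows the crossover functions (6) and (7).

---

[1] A. Peres, Phys. Rev. A **30**, 1610 (1984).

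[2] T. Gorin, T. Prosen, T. H. Seligman and M. Žnidarič, Phys. Rep. **435**, 33 (2006).

[3] T. Prosen and M. Žnidarič, J. Phys. A **35**, 1455 (2002).

[4] Y. S. Weinstein, J. V. Emerson, S. Lloyd and D. G. Cory, quant-ph/0210063.

[5] D. A. Wisniacki, N. Ares and E. Vergini, arXiv:0911.4694.

[6] L. Benigni, Ann. Inst. H. Poincaré Probab. Statist. **56**, 2822 (2020); see also K. Truong and A. Ossipov, arXiv:1609.03467.

[7] G. Cipolloni, L. Erdős, J. Henheik and O. Kolupaiev, arXiv:2410.10718.

[8] B. D. Simons and B. L. Altshuler, Phys. Rev. Lett. **70**, 4063 (1993); I. E. Smolyarenko, F. M. Marchetti and B. D. Simons, cond-mat/0201543.

[9] H.-J. Stöckmann and R. Schäfer, Phys. Rev. Lett. **94**, 244101 (2005); M. A. Skvortsov, M. Amini and V. E. Kravtsov, arXiv:2205.10297.

[10] H. Kohler, H.-J. Sommers and S. Åberg, arXiv:0912.3174.

[11] G. E. Baird and L. C. Biedenharn, J. Math. Phys. **4**, 1449 (1963); M. D. Gould, J. Math. Phys. **22**, 15 (1981).

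[12] Y. V. Fyodorov, *Kac–Rice inspired approach to non-Hermitian random matrices*, preprint (2025); see also arXiv:2609.13434, Sec. 11.

[13] Yu. A. Neretin, Duke Math. J. **114**, 239 (2002).

[14] J. Faraut and A. Korányi, *Analysis on Symmetric Cones* (Oxford, 1994), Chaps. XI and XII.

[15] K. W. J. Kadell, Adv. Math. **130**, 33 (1997); for the circular form, P. J. Forrester, *Log-Gases and Random Matrices* (Princeton, 2010), Chap. 12.

[16] A. Okounkov and G. Olshanski, Int. Math. Res. Not. **1998**, 641.

[17] E. S. Meckes, *The Random Matrix Theory of the Classical Compact Groups* (Cambridge, 2019), Chap. 5.
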